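\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\n}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rms}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}

\begin{document}

\title[Optimal range of the invariance principle]
{The Optimal Range of the Invariance Principle for Scalar Fields
in Non-Gaussian Kolmogorov-type Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a passive scalar in an incompressible velocity field with energy
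spectrum $|k|^{1-2\alpha}$ whose Fourier modes relax, in conditional mean, at
the rate $|k|^{2\beta}$. We prove that the central limit theorem for the
velocity implies convergence of the scalar to the Kraichnan model whenever
$\alpha+\beta>3/2$ and $\alpha+3\beta>2$. This range contains the Kolmogorov
exponents. Only second moments are used, and no relation is imposed between the
correlation time, the two cutoffs and the molecular diffusivity. For every other
pair of exponents we construct a counterexample, in every dimension $d\ge2$.
For time-reversible fields both inequalities can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

According to Richardson \cite{Ri}, two particles in a turbulent fluid separate
with a diffusivity proportional to the $4/3$ power of their distance, so that
their mean square distance grows like $t^3$. A diffusivity has an exact meaning
when the velocity is white in time, as in the Kraichnan model. This paper
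determines when a rough, colored, non-Gaussian velocity field may be replaced by
white noise (Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}). In particular we
derive Richardson's equation at the Kolmogorov exponents
(Corollary~\ref{cor1}).

We use Fannjiang's model \cite{F1} for the velocity relative to a reference
particle. Let $d\ge2$, $1<\alpha<2$, $\beta>0$, and put
\[
h=\alpha-1,\qquad z=2\beta,\qquad \eta=\alpha+\beta-1=h+z/2,\qquad q=1-\eta,
\]
\[
\Pi(k)=I-|k|^{-2}k\otimes k,\qquad R(k)=E_0\,\Pi(k)|k|^{-d-2h},\qquad
A(k)=|k|^{z},
\]
with $E_0>0$. The real random field
\[
V(t,x)=\int(e^{ik\cdot x}-1)\,\hat V(t,dk),\qquad t\in\R,\ x\in\R^d,
\]
is adapted to a filtration satisfying the usual conditions. We prescribe its
spectrum and its conditional mean:
\begin{align}
\E[\hat V(t,dk)\hat V(t,dk')^*]&=\mathbf 1_{\{1/L<|k|<K\}}R(k)\,
\delta(k-k')\,dk\,dk',\tag{H1}\\
\E[\hat V(t,dk)\mid\text{events up to time }s]&=e^{-(t-s)A(k)}\hat V(s,dk),
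\qquad s\le t.\tag{H2}
\end{align}
Here $L$ and $1/K$ are the integral and viscous scales. Kolmogorov's theory
corresponds to $\alpha=4/3$, $\beta=1/3$. The scalar field solves
\begin{equation}\label{ad}
\partial_tT^\ep+u\cdot\n T^\ep=\frac\kappa2\Delta T^\ep,\qquad
u_t(x)=\frac1\ep V\Big(\frac t{\ep^2},x\Big),
\end{equation}
with deterministic initial data $T_0\in L^2(\R^d)\cap L^\infty(\R^d)$. The law
of $V$ and the numbers $K,L,\kappa$ may all depend on $\ep\in(0,1]$.

Up to a constant, $\ep$ is the Kubo number, the ratio of the correlation time to
the turnover time at the scale of observation. A given flow observed on the
length scale $\ell$ and the time scale $\ell^{2q}$ takes the form \eqref{ad}
with $\ep$ proportional to $\ell^{\alpha+2\beta-2}$. So $\ep\to0$ is a
small-scale limit if $\alpha+2\beta>2$ and a large-scale limit if
$\alpha+2\beta<2$. On the line $\alpha+2\beta=2$, which contains the Kolmogorov
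exponents, $\ep$ is a parameter of the flow and is the same at all scales.

Convergence to the Kraichnan model is proved in \cite{F1} for
$\alpha+2\beta>2$, using bounds on fourth moments and on suprema in time.
Unless $\alpha+2\beta>4$, the growth of $K$ is restricted there. For
$2<\alpha+2\beta<3$ the conditions are
\begin{equation}\label{old}
\ep K^{3-\alpha-2\beta}\to0,\qquad \kappa\ep^2K^{4-\alpha-2\beta}\to0,\qquad
\ep L^{2(\alpha+2\beta-2)}\to0 .
\end{equation}
They confine the result to one end of the inertial range, and \cite{F1} leaves
open whether this reflects the physics or the method. The companion paper
\cite{F2} treats homogeneous Ornstein--Uhlenbeck flows with fixed $L$. It allows
$\alpha+2\beta\le2$, again under the first condition in \eqref{old}. Gaussian
fields without a viscous cutoff are studied on physical grounds in \cite{CG}.
For such fields at a fixed correlation time, Komorowski and Peszat \cite{KP}
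proved uniqueness of the zero-diffusivity limit, and Luongo and Pappalettera
\cite{LP} recently proved well-posedness and anomalous dissipation under
conditions on the decorrelation rates. Rowan \cite{Ro} showed that colored
fields need not share the dissipation properties of their formal white-noise
limit.

We remove all the conditions \eqref{old} and all bounds beyond second moments,
and we replace $\alpha+2\beta>2$ by the optimal condition.

Section~2 contains the statements. In Section~3 we discuss solutions and prove
uniqueness for the limit. Sections~4, 5 and 6 contain the proofs of the three
theorems. The conditions \eqref{old} come from correcting the test function
twice, which costs derivatives and moments. We correct it once, and only on a
fixed band of wave numbers. The main estimate concerns the large wave numbers.
It says that the scalar at a given scale can be predicted one correlation time
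ahead by freezing the velocity field. We combine this with McLeish's
decomposition of a mixingale \cite{Mc}.

\section{Main Theorems and Interpretation}

We always assume that, as $\ep\to0$,
\begin{equation}\label{lim}
K\to\infty,\qquad L\to L_0\in(0,\infty],\qquad \kappa\to\kappa_0\in[0,\infty),
\qquad\text{with $\alpha+\beta<2$ if $L_0=\infty$.}
\end{equation}
The rates are arbitrary, and the values $K=\infty$, $L=\infty$, $\kappa=0$ are
allowed. The last condition in \eqref{lim} is exactly the condition for
convergence of the integral
\[
D(x)=\int_{|k|>1/L_0}2(1-\cos k\cdot x)\,A(k)^{-1}R(k)\,dk .
\]
Since $R(k)k=0$, the matrix $D$ is divergence-free. Let $B$ be the centered
Gaussian field with
\[
\E[B_t(x)\otimes B_s(y)]=2\min(t,s)\,\Gamma(x,y),\qquad
\Gamma(x,y)=\tfrac12[D(x)+D(y)-D(x-y)].
\]
The Kraichnan model is the equation
$dT+\n T\cdot\circ\,dB=\frac{\kappa_0}2\Delta T\,dt$. Its weak It\^o form is
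\begin{equation}\label{kr}
\la T_t,\theta\ra=\la T_0,\theta\ra
+\int_0^t\Big\la T_s,\frac{\kappa_0}2\Delta\theta+D:\n^2\theta\Big\ra ds
+\int_0^t\la T_s,dB_s\cdot\n\theta\ra,\qquad\theta\in C_c^\infty(\R^d).
\end{equation}
The weak form of \eqref{ad} is
\begin{equation}\label{weak}
\la T^\ep_t,\theta\ra=\la T_0,\theta\ra
+\int_0^t\Big\la T^\ep_s,\frac\kappa2\Delta\theta+u_s\cdot\n\theta\Big\ra ds .
\end{equation}
Let $\cX=\{T:\|T\|_2\le\|T_0\|_2,\ \|T\|_\infty\le\|T_0\|_\infty\}$. The weak
$L^2$ and weak* $L^\infty$ topologies agree on $\cX$ and make it a compact
metrizable space. By a \emph{solution} we mean an adapted process with paths in
$C([0,\infty);\cX)$ which satisfies the weak form. The solution of \eqref{kr} is
unique (Proposition~\ref{uniq}). Solutions of \eqref{weak} exist, and we do not
need them to be unique.

Our last hypothesis is the central limit theorem for the velocity at fixed
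points:
\begin{equation}
\text{the finite-dimensional distributions of }\int_0^tu_s(x)\,ds
\text{ converge to those of }B_t(x).\tag{H3}
\end{equation}

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)} and \eqref{lim}, and suppose that
\begin{equation}\label{range}
\alpha+\beta>\frac32,\qquad \alpha+3\beta>2 .
\end{equation}
Then any solutions $T^\ep$ of \eqref{weak} converge in distribution in
$C([0,\infty);\cX)$, as $\ep\to0$, to the solution of the Kraichnan model
\eqref{kr}. The convergence holds jointly with that in {\rm(H3)}.
\end{theorem}

The open region \eqref{range} contains all exponents with $\alpha+2\beta\ge2$.

\begin{remark}\label{rmk1}
Hypothesis (H3) does not follow from (H1) and (H2), as one sees by multiplying a
Gaussian field by an independent random constant of unit mean square. It holds
for Gaussian fields, and for the cutoffs of any fixed field which is stationary
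and ergodic in time. It also holds if the conditional covariances of the future
given the past are non-random and the fourth moments obey Gaussian-type bounds.
Both of these properties are used in \cite[Section 4]{F1}, so Theorem~\ref{thm1}
contains Theorems 1 and 2 of that paper. We check these sufficient conditions in
Section~3.
\end{remark}

The range \eqref{range} cannot be enlarged, even to include its boundary.

\begin{theorem}\label{thm2}
Suppose that $\alpha+\beta\le3/2$ or $\alpha+3\beta\le2$. Let $K,L,\kappa$ be any
functions of $\ep$ satisfying \eqref{lim} with $\kappa_0=0$, and let $T_0$ be the
indicator of the unit ball. There are fields satisfying {\rm(H1)--(H3)}, times
$t_\ep\to0$ and a constant $c>0$ such that, for any solutions of \eqref{weak},
\[
\liminf_{\ep\to0}\mathbb P\Big\{\min_{t\le t_\ep}\la T^\ep_t,T_0\ra
\le\|T_0\|_2^2-c\Big\}\ge c .
\]
In particular no subsequence of $T^\ep$ is tight. The fields can be taken, in
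law, stationary in time, isotropic and with homogeneous increments.
\end{theorem}

These examples are necessarily irreversible. Consider the time reversal of (H2):
\begin{equation}
\E[\hat V(s,dk)\mid V(r,\cdot),\ r\ge t]=e^{-(t-s)A(k)}\hat V(t,dk),
\qquad s\le t.\tag{H2$'$}
\end{equation}
It follows from (H2) if the law of $V$ is invariant under $t\mapsto-t$, as it is
in the Gaussian case. We call a solution \emph{regular} if it is a weak limit of
the smooth approximations described in Section~3. Regular solutions always
exist.

\begin{theorem}\label{thm3}
Assume {\rm(H1)--(H3)}, {\rm(H2$'$)} and \eqref{lim}. Then the conclusion of
Theorem~\ref{thm1} holds for regular solutions, without the condition
\eqref{range}.
\end{theorem}

When $T_0$ is a probability density, $\E T^\ep_t$ describes the distribution of
the pair separation. If $L_0=\infty$, isotropy and scaling give
$D(x)x=D_0|x|^{2\eta}x$ with a constant $D_0>0$. Let $P_t$ be the probability
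density proportional to $\exp\{-|x|^{2q}/(4q^2D_0t)\}$. Its second moment is
proportional to $t^{1/q}$.

\begin{cor}\label{cor1}
In Theorem~\ref{thm1} or \ref{thm3}, let $L_0=\infty$ and $\kappa_0=0$. Then
$\E T_t^\ep$ converges weakly to the unique bounded solution of Richardson's
equation
\[
\partial_tp=\n\cdot(D\n p),\qquad p_0=T_0 .
\]
If $T_0=P_s$ with $s>0$, then $p_t=P_{s+t}$. For $\alpha=4/3$, $\beta=1/3$ the
longitudinal diffusivity is $D_0|x|^{4/3}$ and the second moment of $P_t$ is
proportional to $t^3$.
\end{cor}

Thus Richardson's equation emerges at small Kubo number, however wide the
inertial range is. For $\alpha+2\beta>2$, the restriction \eqref{old} is an
artifact of the method: the Kraichnan model is the limit even when there is no
viscous scale to begin with.

\begin{remark}
We do not claim convergence in the $L^2$ norm. Smooth flows with $\kappa=0$
conserve this norm, whereas the rough Kraichnan model dissipates it
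\cite{LR,Ro,DGP}. Also, the optimality in Theorem~\ref{thm2} refers to the class
(H1)--(H3). The examples are intermittent in time, and we do not decide whether
uniform bounds on higher moments would enlarge the range \eqref{range}.
\end{remark}

\section{Formulation}

From now on time is measured as in \eqref{ad}. We write $V_t=\ep u_t$, denote
the filtration by $\cF_t$, and put $\E_t=\E[\,\cdot\mid\cF_t]$. We often omit
the superscript $\ep$. For a random element $X$ of a Hilbert space, let
$\rms X=(\E\|X\|^2)^{1/2}$; for random functions of $x$ the space is
$L^2(\R^d)$. We take $\ep$ so small that $L\le2L_0$ and $\kappa\le\kappa_0+1$.
Constants $C,c$ do not depend on $\ep$, and all processes are taken in
measurable versions.

Let $H$ be the real Hilbert space of functions $\vp:\R^d\to\mathbb C^d$ with
$\vp(-k)=\overline{\vp(k)}$ and $\|\vp\|^2=\int\bar\vp\cdot R\vp\,dk<\infty$.
Let $H_c$ consist of those with compact support in $\R^d\setminus\{0\}$. We write
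$(\cdot,\cdot)_\ep$ and $(\cdot,\cdot)_0$ for the inner product restricted to
$1/L<|k|<K$ and to $|k|>1/L_0$, respectively. Put
\[
V_t(\vp)=\int\vp(k)\cdot\hat V(t/\ep^2,dk),\qquad u_t(\vp)=\ep^{-1}V_t(\vp).
\]
The components of $V_t(x)$ correspond to $\vp_{x,l}=(e^{ik\cdot x}-1)e_l$.
By (H1) and (H2),
\begin{equation}\label{cov}
\E\,V_t(\vp)V_s(\vp')=(\vp,e^{-|t-s|A/\ep^2}\vp')_\ep,\qquad
\E\Big|\int_0^tu_s(\vp)\,ds\Big|^2\le2t\,(\vp,A^{-1}\vp)_\ep .
\end{equation}
For $\vp\in H_c$ define
\begin{equation}\label{mart}
Z_t(\vp)=\ep V_t(A^{-1}\vp),\qquad
M_t(\vp)=\int_0^tu_s(\vp)\,ds+Z_t(\vp)-Z_0(\vp).
\end{equation}
By (H2), $M(\vp)$ is a martingale, and
$\E M_t(\vp)^2=2t(\vp,A^{-1}\vp)_\ep$. We take c\`adl\`ag versions of $M$ and
$Z$.

A smooth $\vp\in H_c$ can be written as $\int(e^{ik\cdot x}-1)f(x)\,dx$ with a
real Schwartz vector field $f$. Hence $H_c$ and the span of the $\vp_{x,l}$ have
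the same closure for the quadratic form
$\int_{|k|>1/(2L_0)}\bar\vp\cdot A^{-1}R\vp\,dk$. This defines $B_t(\vp)$ for
$\vp\in H_c$. Since $\rms{Z_t(\vp)}=O(\ep)$, it also shows, by \eqref{cov}, that
(H3) is equivalent to the convergence of the finite-dimensional distributions of
$\{M_t(\vp):t\ge0,\vp\in H_c\}$ to those of $\{B_t(\vp)\}$.

Remark~\ref{rmk1} now follows from the martingale central limit theorem
\cite{HH}. In the ergodic case one applies it to a martingale with stationary
ergodic increments. In the last case put $t_i=i\delta\ep^2$. The differences
$Z_{t_i}-\E_{t_{i-1}}Z_{t_i}$ have non-random conditional variances and fourth
moments $O(\ep^4)$, so the theorem applies to them. They differ from the
increments of $M$ by the orthogonal terms
$\int_{t_{i-1}}^{t_i}(u_s-\E_{t_{i-1}}u_s)\,ds$, whose sum over $t_i\le t$ has
root mean square $O(\delta)$. Now let $\delta\to0$.

To construct solutions, fix $\ep$ and replace the spectral integral by finite
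Riemann sums over a symmetric family of small cells $Q\ni k_Q$:
\[
w^N_t(x)=\frac1\ep\sum_Q(e^{ik_Q\cdot x}-1)\,\Pi(k_Q)\hat V(t/\ep^2,Q).
\]
These are real divergence-free trigonometric polynomials, determined by $u_t$.
As the cells shrink and exhaust $\R^d\setminus\{0\}$,
\begin{equation}\label{approx}
\sup_{t,x}\,(1+|x|)^{-1}\rms{w^N_t(x)-u_t(x)}\to0 .
\end{equation}
Equation \eqref{ad} with $w^N$ in place of $u$ has an adapted $\cX$-valued
solution $T^N$. A subsequence converges weakly in
$L^2(\Omega\times[0,t_0]\times\R^d)$ for every $t_0$. By \eqref{approx} the
limit satisfies \eqref{weak} for almost every $t$. The right side of
\eqref{weak} then supplies an adapted, weakly continuous version. These limits
are the regular solutions.

We turn to uniqueness for \eqref{kr}. For homogeneous noise, results of this
kind are due to Le Jan and Raimond \cite{LR} and to Galeati and Luo \cite{GL}.
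We include a proof for our setting.

\begin{lemma}\label{par}
Let $\kappa_0\ge0$. A bounded weak solution of
$\partial_tf=\n\cdot((\kappa_0+D)\n f)$ in
$(0,\infty)\times(\R^d\setminus\{0\})$ with zero initial data vanishes almost
everywhere.
\end{lemma}

\begin{proof}
The matrix $a=\kappa_0+D$ satisfies $|a(x)|\le C(1+|x|^2)$ and is positive
definite for $x\ne0$. It is smooth there, being the sum of a smooth function and
the Fourier transform of a smooth symbol. The Laplace transform
$g=\int_0^\infty e^{-\mu t}f_t\,dt$ is bounded and solves $\mu g=\n\cdot(a\n g)$
off the origin, so it is smooth there. Testing with $\zeta^2g$ gives
\[
\mu\int\zeta^2g^2\le\int g^2\,\n\zeta\cdot a\n\zeta,\qquad
\zeta\in C_c^\infty(\R^d\setminus\{0\}).
\]
A point has zero capacity for $d\ge2$, and $g$ is bounded. So the inequality
extends by approximation to $\zeta=(1+|x|^2)^{-d}$, for which
$\n\zeta\cdot a\n\zeta\le C\zeta^2$. Hence $g=0$ for all $\mu>C$.
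\end{proof}

\begin{prop}\label{uniq}
Pathwise uniqueness holds for \eqref{kr} in any filtration in which $B$ is a
Brownian motion. The joint law of $(B,T)$ is unique.
\end{prop}

\begin{proof}
Let $T$ be the difference of two solutions and $F_t(x,y)=\E\,T_t(x)T_t(y)$.
It\^o's formula gives
$\la F_t,\Phi\ra=\int_0^t\la F_s,\mathcal L\Phi\ra\,ds$, where
\[
\mathcal L=\frac{\kappa_0}2(\Delta_x+\Delta_y)+D(x):\n_x^2+D(y):\n_y^2
+2\Gamma(x,y):\n_x\n_y .
\]
This holds first for product test functions and then, by density, for all
$\Phi\in C_c^\infty(\R^{2d})$. Take $\Phi=\phi(x-y)\zeta(y/n)$ with $\zeta=1$ on
the unit ball. The terms in which $\zeta$ is not differentiated add up to
$\zeta(y/n)[(\kappa_0+D):\n^2\phi](x-y)$. The others are supported in
$|y|\ge n$. They are bounded uniformly in $n$, because $|D(y)|\le C(1+|y|^2)$
and $|\Gamma(x,y)-D(y)|^2\le C|D(x-y)||D(y)|$. Since $F_s$ is integrable on the
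strip $\{x-y\in\operatorname{supp}\phi\}$, their contribution vanishes as
$n\to\infty$.

Thus $f_t(x)=\int F_t(x+y,y)\,dy$ satisfies the hypotheses of Lemma~\ref{par}.
It is continuous in $x$, so $\E\|T_t\|_2^2=f_t(0)=0$ for almost every $t$. By
weak continuity $T=0$. The second assertion follows from the Yamada--Watanabe
theorem \cite{Ku}.
\end{proof}

Corollary~\ref{cor1} follows from the theorems by taking expectations in
\eqref{kr} and using Lemma~\ref{par}. For $x\ne0$ one has
$D\n P_t=-xP_t/(2qt)$, which shows that $P_t$ solves the equation there.

We shall use three standard facts about c\`adl\`ag processes. Convergence and
tightness are always understood along sequences $\ep\to0$.
\begin{itemize}
\item[(F1)] If martingales are uniformly integrable at each time and their
finite-dimensional distributions converge to those of a Brownian motion, then
they converge in the Skorohod topology \cite{Lo,Al}.
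\item[(F2)] Let $M^\ep$ be martingales with $\sup_\ep\E|M^\ep_t|^2<\infty$ for
each $t$, and let $f^\ep$ be adapted. If $(f^\ep,M^\ep)$ converges in
distribution to a continuous process $(f,M)$, then, jointly with it,
$\int f_-^\ep\,dM^\ep$ converges to $\int f\,dM$ \cite{KuP}. In particular the
quadratic variations converge.
\item[(F3)] Processes $X^\ep$ with tight one-time marginals are tight if
$X^\ep_{\sigma_\ep+\delta_\ep}-X^\ep_{\sigma_\ep}\to0$ in probability for all
uniformly bounded stopping times $\sigma_\ep$ and all constants
$\delta_\ep\downarrow0$ \cite{Al}.
\end{itemize}

\section{Proof of Theorem~\ref{thm1}}

\subsection{Tightness}

The following lemma is a variant of McLeish's maximal inequality \cite{Mc}.

\begin{lemma}\label{lag}
Let $F_r,g_r$, $r\ge0$, be adapted processes in a separable Hilbert space, with
$\|F_r\|\le C_0$. Suppose that there are $b,\omega,\tau>0$ such that
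\[
\rms{\E_{r-n\tau}g_r}\le be^{-n},\qquad
\rms{F_r-\E_{r-n\tau}F_r}\le\omega n^2
\]
for all $r\ge0$ and integers $n\ge0$. Then $(F_r,g_r)=y_r+y_r'$, where
\[
\rms{\sup_{s\le t'\le t}\Big|\int_s^{t'}y_r\,dr\Big|}
\le CC_0\,b\sqrt{\tau(t-s)},\qquad \E|y'_r|\le Cb\omega .
\]
\end{lemma}

\begin{proof}
We have $g_r=\sum_{n\ge0}g_r^n$, where
$g_r^n=(\E_{r-n\tau}-\E_{r-(n+1)\tau})g_r$ and $\rms{g_r^n}\le be^{-n}$. Put
$y_r^n=(\E_{r-(n+1)\tau}F_r,g_r^n)$ and $y_r=\sum_ny_r^n$. By the
Cauchy--Schwarz inequality, $\E|y_r'|\le b\omega\sum_n(n+1)^2e^{-n}$.

For fixed $n$ and $\rho$, the variables $y^n_{s+\rho+i\tau}$, $i\ge0$, are
martingale differences, and
\[
\int_s^{t'}y^n_r\,dr=\int_0^{\min(\tau,t-s)}
\sum_{i\ge0:\ s+\rho+i\tau\le t'}y^n_{s+\rho+i\tau}\,d\rho .
\]
By Doob's inequality, the supremum over $t'$ has root mean square at most
\[
2C_0be^{-n}\min(\tau,t-s)\big(1+(t-s)/\tau\big)^{1/2}
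\le CC_0be^{-n}\sqrt{\tau(t-s)} .
\]
It remains to sum over $n$.
\end{proof}

For $j\in\Z$ put $\lambda=2^j$ and $\tau=\ep^2\lambda^{-z}$. Let $u^j$ be the part
of $u$ with wave numbers $\lambda\le|k|<2\lambda$. By (H1) and (H2), for $x$ in a
bounded set and $m,n\ge0$,
\begin{equation}\label{block}
\rms{\E_{r-n\tau}\n^mu_r^j(x)}\le C_m\,\ep^{-1}e^{-n}\times
\begin{cases}\lambda^{m-h},&j\ge0,\\ \lambda^{1-h},&j<0.\end{cases}
\end{equation}
Define
\[
I_j(s,t)=\sup_{s\le t'\le t}
\Big|\int_s^{t'}\la T_r,u_r^j\cdot\n\theta\ra\,dr\Big| .
\]

\begin{prop}\label{main}
There is $\gamma>0$, and for each ball there are $C$ and $m$, with the following
property. For $\theta$ supported in the ball, $j\in\Z$ and $0\le s\le t$, we have
$I_j(s,t)\le Y+Y'$ with $Y,Y'\ge0$ and
\[
\rms Y\le C2^{-\gamma|j|}\|\theta\|_{C^m}\sqrt{t-s},\qquad
\E Y'\le C2^{-\gamma|j|}\|\theta\|_{C^m}(t-s).
\]
\end{prop}

\begin{proof}
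Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the ball.

\emph{Large wave numbers: $j\ge0$.} Condition \eqref{range} says that
$h+z+\min(h,z/2)>1$. Choose
\[
0<\nu<\min(h,z/2)\quad\text{with}\quad h+z+\nu>1 .
\]
From \eqref{cov} and the inequality $1-e^{-v}\le v^{2\nu/z}$ we obtain
\begin{equation}\label{incr}
\rms{u_s(x)-u_t(y)}\le C\ep^{-1}\Big(|x-y|^h+\big(|t-s|/\ep^2\big)^{\nu/z}\Big),
\qquad x\in\R^d,\ y\in\operatorname{supp}\chi .
\end{equation}
Let $G$ be the convolution kernel of $(1-\lambda^{-2}\Delta)^{-1}$. It satisfies
$\|G\|_1=1$ and $\int|x|^p|\n G(x)|\,dx=C_p\lambda^{1-p}$ for $p\ge0$. We apply
Lemma~\ref{lag} in $L^2(\R^d)$ to
\[
F_r=G*(\chi T_r),\qquad g_r=(1-\lambda^{-2}\Delta)(u^j_r\cdot\n\theta).
\]
Their inner product is $\la T_r,u_r^j\cdot\n\theta\ra$. By \eqref{block} we may
take $b=C\ep^{-1}\lambda^{-h}\|\theta\|_{C^3}$.

To find $\omega$, fix $r$ and $n\ge1$, and put $r_0=r-n\tau$. Let $w=w^N_{r_0}$
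be the smooth approximation of the velocity, frozen at time $r_0$. By
\eqref{weak}, for $t\ge0$,
\[
\partial_tF+w\cdot\n F-\frac\kappa2\Delta F=\rho_1+\rho_2+\rho_3,
\]
where
\begin{gather*}
\rho_1(x)=\int\n G(x-y)\cdot\big(w(x)-u_t(y)\big)\,\chi(y)T_t(y)\,dy,\\
\rho_2=G*\Big(T_t\,u_t\cdot\n\chi+\frac\kappa2T_t\Delta\chi\Big),\qquad
\rho_3=-\kappa\,\n\cdot G*(T_t\n\chi).
\end{gather*}
The first term is a commutator of DiPerna--Lions type \cite{DL}. Let
$\max(r_0,0)\le t\le r$, so that $|t-r_0|/\ep^2\le n\lambda^{-z}$. We use
$|T_t|\le\|T_0\|_\infty$, Minkowski's inequality in the variable $x-y$, and
\eqref{approx}, \eqref{incr}. For $N$ large enough,
\[
\rms{\rho_1}\le Cn\ep^{-1}\lambda^{1-\nu},\qquad
\rms{\rho_2}\le C\ep^{-1},\qquad\rms{\rho_3}\le C\lambda .
\]
Let $\bar F$ solve the same equation with zero right side and with $\bar F=F$ at
time $\max(r_0,0)$. Then $\bar F_r$ is $\cF_{r_0}$-measurable. Since $w$ is
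divergence-free, the solution operator is a contraction in $L^2$. Duhamel's
formula therefore gives
\[
\rms{F_r-\E_{r_0}F_r}\le\rms{F_r-\bar F_r}
\le Cn^2\big(\ep\lambda^{1-z-\nu}+\ep^2\lambda^{1-z}\big).
\]
The left side is also bounded by a constant, so $\ep^2\lambda^{1-z}$ may be
replaced by its square root. We can thus take
$\omega=C\ep(\lambda^{1-z-\nu}+\lambda^{(1-z)/2})$, and
\[
b\sqrt\tau=C\lambda^{-\eta}\|\theta\|_{C^3},\qquad
b\omega=C\big(\lambda^{1-h-z-\nu}+\lambda^{1/2-\eta}\big)\|\theta\|_{C^3}.
\]
The powers of $\ep$ cancel, and all three exponents of $\lambda$ are negative.
This proves the assertion for $j\ge0$. Condition \eqref{range} will not be used
again.

\emph{Small wave numbers: $j<0$.} For $0\le p\le1/2$, consider the following
statement: for every ball there are $C,m$ such that
\begin{equation}
\rms{\la T_t-T_s,\theta\ra}\le C\|\theta\|_{C^m}\sqrt{t-s}\,
\Big(1+\frac{t-s}{\ep^2}\Big)^p\tag{$\mathrm S_p$}
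\end{equation}
for all $0\le s\le t$ and all $\theta$ supported in the ball. Equation
\eqref{weak} gives $(\mathrm S_{1/2})$ directly.

Assume $(\mathrm S_p)$. Apply it to the functions $\chi(x)e^{ik\cdot x}$ and use
Plancherel's theorem. For a large integer $l$, the increments of
$F_r=(1-\Delta)^{-l}(\chi T_r)$ then obey the same bound in $L^2(\R^d)$. Apply
Lemma~\ref{lag} with $g_r=(1-\Delta)^l(u_r^j\cdot\n\theta)$, predicting $F_r$ by
$F_{\max(r-n\tau,0)}$. With $\theta$ normalized in $C^{m}$ for a larger $m$, we
may take $b=C\ep^{-1}\lambda^{1-h}$ and $\omega=C\sqrt\tau\,\lambda^{-zp}$. Hence
\begin{equation}\label{ir}
I_j(s,t)\le Y+Y',\qquad\rms Y\le C\lambda^q\sqrt{t-s},\qquad
\E Y'\le C\lambda^{q-zp}(t-s).
\end{equation}
If $L_0<\infty$, only finitely many $j<0$ occur, and $p=1/2$ suffices. If
$L_0=\infty$, then $q>0$ and it suffices to prove $(\mathrm S_0)$.

We show that $(\mathrm S_p)$ implies $(\mathrm S_{p'})$ with
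$p'=\max(0,p-q/(2z))$. Put $\varrho=(t-s)/\ep^2$. For blocks with
$\lambda^{-z}\le\varrho$ we use \eqref{ir} and
$\lambda^{q-zp}\le\lambda^{q/2}(1+\varrho)^{p'}$. For blocks with
$\lambda^{-z}>\varrho$, \eqref{block} gives directly
\[
\rms{I_j(s,t)}\le C\ep^{-1}\lambda^{1-h}(t-s)\le C\lambda^q\sqrt{t-s}.
\]
Sum over $j<0$, and add the blocks $j\ge0$ and the diffusion term. For
$X=|\la T_t-T_s,\theta\ra|$ we find
\[
X\le Y+Y',\qquad\rms Y\le C\sqrt{t-s},\qquad\E Y'\le C(t-s)(1+\varrho)^{p'} .
\]
Since $X\le C$, and either $X\le2Y$ or $X\le2Y'$, we have $X^2\le4Y^2+CY'$. This
gives $(\mathrm S_{p'})$. After finitely many steps we reach $(\mathrm S_0)$.
\end{proof}

We next draw the consequences of (H3).

\begin{prop}\label{vel}
As $\ep\to0$, the following hold for every $t_0<\infty$.
\begin{itemize}
\item[(a)] The martingales $M(\vp)$, $\vp\in H_c$, converge jointly in
distribution to $B(\vp)$, and
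$\E\sup_{t\le t_0}|[M(\vp)]_t-2t(\vp,A^{-1}\vp)_0|\to0$.
\item[(b)] For $\vp\in H_c$, $\sup_{t\le t_0}|Z_t(\vp)|\to0$ in probability.
\item[(c)] For $\vp,\vp'\in H$,
$\int_0^tV_s(\vp)V_s(\vp')\,ds\to t(\vp,\vp')_0$ uniformly on $[0,t_0]$, in
probability.
\end{itemize}
\end{prop}

\begin{proof}
(a) Use (F1) and (F2). The convergence of the quadratic variations holds in
$L^1$ because they are nonnegative and increasing and their means converge.

(b) Let $a$ be the maximum of $A$ on a compact annulus containing the support of
$\vp$. Put $S=1-A/a$ and $\mu=a\ep^{-2}$, so that $\|A^{-1}S^n\vp\|\to0$. By
\eqref{mart}, $dZ(\vp)=-\mu Z(\vp)\,dt+\mu Z(S\vp)\,dt+dM(\vp)$. Hence
\begin{align*}
Z_t(\vp)={}&e^{-\mu t}\big(Z_0(\vp)+M_t(\vp)\big)
+\int_0^t\mu e^{-\mu(t-s)}\big(M_t(\vp)-M_s(\vp)\big)ds\\
&+\int_0^t\mu e^{-\mu(t-s)}Z_s(S\vp)\,ds .
\end{align*}
By (a), the first line tends to zero uniformly, in probability. The last
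integral is bounded by $\sup_{s\le t_0}|Z_s(S\vp)|$, and also by
$C(\int_0^{t_0}V_s(A^{-1}S\vp)^2ds)^{1/2}$. Use the first bound $n-1$ times and
then the second. Up to terms vanishing in probability, $\sup|Z(\vp)|$ is bounded
by a variable of root mean square at most $C\|A^{-1}S^n\vp\|$. Let $n\to\infty$.

(c) Fix $t$ and put
$Q(\vp,\vp')=\int_0^tV_s(\vp)V_s(\vp')\,ds-t(\vp,\vp')_0$. Then
\begin{equation}\label{Q}
\E|Q(\vp,\vp')|\le2t\|\vp\|\|\vp'\| .
\end{equation}
For $\phi\in H_c$, It\^o's formula with $Z=Z(A\phi)$ and $M=M(A\phi)$ reads
\[
2\int_0^tV_s(\phi)V_s(A\phi)\,ds=[M]_t+2\int_0^tZ_{s-}\,dM_s+Z_0^2-Z_t^2 .
\]
By (a), (b) and (F2), $Q(\phi,A\phi)\to0$ in probability. Now let $\vp\in H_c$,
$\phi=(1+A)^{-1}\vp$ and $\tilde S=(1-A)(1+A)^{-1}$. Then
\[
Q(\vp,\vp)-Q(\tilde S\vp,\tilde S\vp)=4Q(\phi,A\phi)\to0 .
\]
Iterating, and using \eqref{Q} and $\|\tilde S^n\vp\|\to0$, we get
$Q(\vp,\vp)\to0$. This extends to $\vp\in H$ by \eqref{Q}, and it is uniform in
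$t\le t_0$ by monotonicity. Polarization gives (c).
\end{proof}

Fix $\theta$. By Proposition~\ref{main}, the blocks $|j|>N$ contribute at most
$C2^{-\gamma N}$ to \eqref{weak}, in the norm $\E\sup_{t\le t_0}|\cdot|$. For the
other blocks, the Taylor series of $e^{ik\cdot x}-1$ gives
\begin{equation}\label{taylor}
\sum_{|j|\le N}u^j_t(x)\cdot\n\theta(x)=\sum_{l=1}^\infty u_t(\vp_l)\psi_l(x),
\qquad\sum_l\|\vp_l\|\,\|\psi_l\|_{C^2}<\infty .
\end{equation}
The $\vp_l$ are supported in a fixed annulus, and the $\psi_l$ are smooth and
supported in $\operatorname{supp}\theta$. For such a pair $\vp,\psi$, put
$f_t=\la T_t,\psi\ra$. Apply Lemma~\ref{lag} to $f_r$ and $u_r(\vp)$, with
$\tau=C\ep^2$, $b=\ep^{-1}\|\vp\|$ and $\omega=C\ep\|\psi\|_{C^2}$. It gives
\[
\E\sup_{t\le t_0}\Big|\int_0^tf_s\,u_s(\vp)\,ds\Big|
\le C_N\|\vp\|\|\psi\|_{C^2}.
\]
So the transport term in \eqref{weak} is approximated, uniformly in $\ep$, by
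finite sums of such integrals.

Use \eqref{mart} and integrate by parts. By \eqref{weak} and
Proposition~\ref{vel}(b),
\begin{equation}\label{corr}
\int_0^tf_s\,u_s(\vp)\,ds=\int_0^tf_s\,dM_s(\vp)+\Xi_t+o(1),\qquad
\Xi_t=\int_0^tV_s(A^{-1}\vp)\la T_s,V_s\cdot\n\psi\ra\,ds,
\end{equation}
where $o(1)$ tends to zero uniformly on $[0,t_0]$, in probability. Since $f$ is
bounded, the stochastic integral is tight by (F3) and
Proposition~\ref{vel}(a), and its jumps tend to zero. Further,
\[
|\Xi_t-\Xi_s|^2\le\int_s^tV_r(A^{-1}\vp)^2\,dr
\int_0^{t_0}\la T_r,V_r\cdot\n\psi\ra^2\,dr .
\]
The first factor is at most $C(t-s)+o(1)$ by Proposition~\ref{vel}(c), and the
second has bounded mean. Hence $\Xi$ is tight. It follows that
$\la T^\ep,\theta\ra$ is tight in $C([0,\infty))$ for every $\theta$. Since $\cX$
is compact, $T^\ep$ is tight in $C([0,\infty);\cX)$.

\subsection{Identification of the limit}

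Pass to a subsequence along which $T^\ep$ and countably many of the $M(\vp)$,
enough to determine $B$, converge jointly to $(T,B)$. By uniform integrability
the $B(\vp)$ are martingales in the filtration generated by $(T,B)$. By L\'evy's
theorem, $B$ is a Brownian motion in that filtration. By (F2), the stochastic
integral in \eqref{corr} converges to $\int_0^t\la T_s,\psi\ra\,dB_s(\vp)$.

Consider $\Xi$. For $\vp'\in H$ and $\psi'\in C_c^\infty(\R^d)$ we have
\[
\int_0^t\la T^\ep_s,\psi'\ra
\big[V_s(A^{-1}\vp)V_s(\vp')-(A^{-1}\vp,\vp')_0\big]ds\to0
\quad\text{in probability}.
\]
Indeed, the bracket has bounded absolute mean, so by tightness
$\la T^\ep_s,\psi'\ra$ may be replaced by a step function on a fixed fine grid.
Proposition~\ref{vel}(c) then applies on each interval. The continuous
$H$-valued function $x\mapsto\sum_m\vp_{x,m}\partial_m\psi(x)$ is a uniform limit
of finite sums of products $\vp'\psi'(x)$, supported in a fixed ball. Therefore
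\[
\Xi_t-\int_0^t\la T^\ep_s,c_\vp\cdot\n\psi\ra\,ds\to0,\qquad
c_\vp(x)=\big((A^{-1}\vp,\vp_{x,m})_0\big)_{m=1}^d .
\]

It remains to sum over $l$ in \eqref{taylor}. Let $v$ be a field with the limiting
spectrum restricted to the blocks $|j|\le N$. Let $\tilde v$ be obtained from it
by inserting $A^{-1}$ in the spectral integral. Since $\n\cdot v=0$,
\[
\sum_lc_{\vp_l}\cdot\n\psi_l=\E\,[v\cdot\n(\tilde v\cdot\n\theta)]
=\n\cdot(D_N\n\theta)=D_N:\n^2\theta,
\]
where $D_N=\E[v\otimes\tilde v]$ is the integral defining $D$, restricted to the
same blocks. As $N\to\infty$, $D_N\to D$ locally uniformly. The sums of the
limiting stochastic integrals converge in mean square to
$\int_0^t\la T_s,dB_s\cdot\n\theta\ra$. Our approximations were uniform in $\ep$,
so $(T,B)$ satisfies \eqref{kr}. By Proposition~\ref{uniq} the limit does not
depend on the subsequence. Joint convergence with $\int_0^tu_s(x)\,ds$ follows
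from \eqref{cov} and \eqref{mart}. This proves Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}

Now $\eta+z\le1$ or $\eta\le1/2$. In both cases $\eta<1$ and $z<1$. Put
$k_0=\max(1,2/L_0)$.

For a divergence-free field $g$ write $g_s=Ae^{-sA}g$, with $A$ acting as a
Fourier multiplier. A \emph{kick} with profile $g$ at time $t_*$ is the velocity
field
\[
\ep^{-2}[g_s(x)-g_s(0)]\,\mathbf 1_{\{s\ge0\}},\qquad s=(t-t_*)/\ep^2 .
\]
Its \emph{kick map} is the flow of $g_s(x)-g_s(0)$ from $s=0$ to $s=\infty$. This
map does not depend on $\ep$. A \emph{stirring} is a random countable family of
kicks, at distinct times, with profiles $\xi_ig^i$. Here the $\xi_i$ are
independent fair signs, independent of the times and of the $g^i$.

The next proposition gives stirrings of negligible energy which move a fixed
amount of fluid over a fixed distance. The drift in Case~1 is of the kind
produced by noncommuting fields in Wong--Zakai approximations \cite{Su}. The
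device of switching off all other scales also appears, for a different purpose,
in \cite{CHR}.

\begin{prop}\label{stir}
There is $c>0$ such that for every $\delta\in(0,1)$ there is a stirring, with
times in $(0,\delta)$, which has the following properties.
\begin{itemize}
\item[(i)] Its law is invariant under Euclidean motions. The profiles have wave
numbers in a non-random compact subset of $\{|k|\ge k_0\}$, and
$\sum_i\int_0^\infty\|g^i_s\|_{C^2(\mathcal B)}\,ds<\infty$ for each ball
$\mathcal B$.
\item[(ii)] The field $\sum_i\xi_ig^i$ has a spectral density
$\Sigma\le\delta^2A^{-1}R$.
\item[(iii)] With probability at least $c$ there is a compact set
$S\subset\{|x|<1\}$, whose interior has measure at least $c$, such that the
following holds. For every sufficiently large finite subfamily, the kick maps,
applied in chronological order, keep $S$ in a fixed bounded set and carry it into
$\{|x|\ge1+c\}$.
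\end{itemize}
\end{prop}

\begin{proof}
Let $J$ be large and let $\log\lambda$ be uniform on $[J,2J]$. We construct a
translation-invariant stirring and then apply an independent uniform element of
$O(d)$. This does not affect (iii), and it makes the spectrum a scalar multiple
of $\Pi$. For (ii) it is therefore enough that the energy in the shell
$r<|k|<r+dr$ be at most $o(1)r^{-1-2\eta}dr$ as $J\to\infty$, uniformly in $r$.
Below, $c_1>0$ is a small constant, and no constant depends on $J$.

\emph{Case 1: $\eta+z\le1$.} Let $\Theta$ be a smooth $2\pi$-periodic function of
mean zero, with $|\Theta|\le1$ and $\Theta=\pm1$ on closed intervals $I_\pm$ of
positive length. The singular integral formula for the fractional Laplacian
shows that $\pm A\Theta\ge c$ on $I_\pm$. Take independent variables $\mu$,
uniform on $[k_0,k_0+2\pi]$, and $\psi_1,\psi_2$, uniform modulo $2\pi$. Put
\[
n=\lceil\lambda^z\rceil,\qquad\varrho=\sqrt J\,\lambda^{-2\eta},\qquad
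g(x)=\varrho\sin(\lambda x_2+\psi_2)\,e_1
+\frac{\pi n}\lambda\Theta(\mu x_1+\psi_1)\,e_2 .
\]
Note that $\varrho\to0$ as $J\to\infty$. The stirring consists of
$N=\lfloor c_1/\varrho\rfloor$ equally spaced kicks with profiles $\xi_ig$.

The first shear carries energy $N\varrho^2/2\le c_1\varrho$ at $|k|=\lambda$.
Averaging over $\lambda$ gives at most $c_1J^{-1/2}r^{-1-2\eta}dr$. For the
second shear,
\[
N(\pi n/\lambda)^2\le CJ^{-1/2}\lambda^{2(\eta+z-1)}\le CJ^{-1/2}.
\]
After averaging over $\mu$, the energy of $\Theta(\mu x_1+\psi_1)$ has a bounded,
rapidly decreasing density on $r\ge k_0$. This proves (ii).

For small $c_1$, with probability at least $c$ we have $\psi_1\in I_-$ and
$\mu x_1+\psi_1\in I_+$ throughout the slab $|x_1-1|\le3c_1$. Fix such
parameters. Let $W_s(x_1)$ be $Ae^{-sA}[\Theta(\mu\,\cdot+\psi_1)](x_1)$ minus its
value at $x_1=0$. This function and its first derivatives in $s$ and $x_1$ are
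bounded by $Ce^{-s}$. In the slab,
\[
\int_0^\infty W_s\,ds=2,\qquad c\le W_0\le C .
\]
Put $\Phi=\lambda x_2+\psi_2$. During a kick of sign $\xi$,
\[
\dot x_1=\xi\varrho\lambda^ze^{-s\lambda^z}(\sin\Phi-\sin\psi_2),\qquad
\dot\Phi=\xi\pi nW_s(x_1).
\]
Thus $|x_1(s)-x_1(\infty)|\le2\varrho e^{-s\lambda^z}$, and a point starting in
$|x_1-1|\le c_1$ stays in the slab during all $N$ kicks. The same bound gives
\[
\Phi(\infty)-\Phi(0)=2\pi n\xi+O(\varrho).
\]
So, for small $c_1$, if $\cos\Phi>3/4$ initially, then $\cos\Phi\ge1/2$ at the
start of every kick. Next,
\[
\Phi(s\lambda^{-z})=\Phi(0)+\xi vs+O(\varrho s+\lambda^{-z}s^2),\qquad
v=\pi n\lambda^{-z}W_0(x_1(0))\in[c,C].
\]
Integrating the equation for $x_1$ we obtain, as $J\to\infty$,
\[
x_1(\infty)-x_1(0)=\varrho\,\frac{v\cos\Phi(0)}{1+v^2}
+\xi\varrho\Big(\frac{\sin\Phi(0)}{1+v^2}-\sin\psi_2\Big)+o(\varrho).
\]
Over the $N$ kicks, the first terms add up to at least $4c_2$, for a constant
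$c_2\in(0,c_1)$. The second terms are martingale differences with total variance
at most $4N\varrho^2\to0$. Consequently each point of
\[
\{|x|<1,\ x_1>1-c_2,\ \cos\Phi>3/4\}
\]
ends in $\{x_1>1+2c_2\}$ with probability tending to one, uniformly. This set has
measure at least $c$. By Fubini's theorem and Markov's inequality, with
probability at least $1/2$ an open subset of at least half its measure ends
there. This proves (iii).

Finally, with $J$ fixed, replace $\Theta$ by a Fourier partial sum of high order.
This decreases the spectrum, and it changes the composition of the boundedly many
kick maps by less than $c_2$. Now (i) holds as well.

\emph{Case 2: $\eta\le1/2$.} We work in the variable $y=\lambda x$. Kick maps
commute with this dilation, since it only rescales $s$. Let
\[
g^0(y)=\pi\chi(|y|)\,(-y_2,y_1,0,\dots,0),
\]
where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The
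field $g^0$ is $(-\partial_2,\partial_1,0,\dots,0)$ applied to a radial function,
and hence so is each $g^0_s$. The flow of $\pm g^0_s$ from $0$ to $\infty$ is
therefore the rotation through the angle $\pm\pi\chi(|y|)$. For either sign it is
the same half-turn on $|y|\le1$, and it is the identity on $|y|\ge2$. We call it
the ideal map.

The function $\hat g^0$ is Schwartz and vanishes at the origin. So the smooth
Littlewood--Paley piece of $g^0_s$ at dyadic frequency $\mu$, together with its
first two derivatives, is bounded for every $l$ by
\[
C_l\,\mu^ze^{-cs\mu^z}\min(\mu^{d+1},\mu^{-l})(1+\mu|y|)^{-l}.
\]
Let $g$ be the sum of the pieces of $g^0$ with $Ck_0/\lambda\le\mu\le\lambda$.
Write
$[f](\rho)=\int_0^\infty\sup_{|y|\ge\rho}\max_{m\le2}|\n^mf_s(y)|\,ds$. Summing
over $\mu$ gives
\begin{equation}\label{tails}
[g^0](\rho)+[g](\rho)\le C(1+\rho)^{-d-1},\qquad
[g-g^0](\rho)\le C(\lambda+\rho)^{-d-1}.
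\end{equation}

Let $\sigma$ be uniform on $[0,10)^d$. The stirring has
$\lfloor c_1\lambda\rfloor$ rounds, numbered from $0$, which occupy consecutive
time intervals. Round $i$ has one kick with profile $\pm g(y-p)$ for each
$p\in\sigma+ie_1+10\Z^d$, at independent uniform times. Property (i) follows from
\eqref{tails}. In the variable $x$ the profiles are
$\lambda^{-1}g(\lambda x-p)$. Given $\lambda$, the spectral density is thus at
most $C\lambda^{-d-1}|\hat g^0(k/\lambda)|^2$. Its average over $\lambda$ is at
most $CJ^{-1}|k|^{-d-1}$. Since $|k|\ge1$ and $2\eta\le1$, this proves (ii).

With probability $3/5$ we have $2\le\sigma_2\le8$, so that all centers satisfy
$|p|\ge2$. We claim that then, at a point with $|y|\ge\lambda/2$, the kick map
differs from the ideal map centered at $p$ by at most
\begin{equation}\label{err}
C(\lambda+|p|)^{-d-1}+C(\lambda+|y-p|)^{-d-1}.
\end{equation}
Indeed, put $a(s)=\xi\int_0^sg^0_{s'}(-p)\,ds'$. Then
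$|a(s)|\le C(1+|p|)^{-d-1}$ and $a(\infty)=\xi g^0(-p)=0$. If $y(s)$ is the
trajectory of the kick, then $\tilde y=y+a$ has the same endpoints, and
\[
\xi\dot{\tilde y}=g^0_s(\tilde y-p)
+\big[g_s^0(\tilde y-a-p)-g^0_s(\tilde y-p)\big]
+(g-g^0)_s(y-p)-(g-g^0)_s(-p).
\]
All these trajectories have bounded length. By \eqref{tails}, the terms after the
first have time integral at most
$C(1+|p|)^{-d-1}(1+|y-p|)^{-d-1}$ plus \eqref{err}. The product is itself bounded
by \eqref{err}, because $|p|\ge\lambda/4$ or $|y-p|\ge\lambda/4$. Gronwall's
inequality proves the claim.

Take $p_0\in\sigma+10\Z^d$ with first coordinate at least $3\lambda/4$. The ideal
maps move the reference point $p_0-e_1/2$ by $e_1$ in each round, and they are
isometries within distance $1/4$ of its current position. The errors \eqref{err}
add up to at most $C/\lambda$ in one round. In all the rounds they add up to at
most $Cc_1$, which is less than $1/8$ for small $c_1$. So a point starting within
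$1/8$ of the reference point is within $1/4$ of it after every kick.

Return to the variable $x$, and let $S$ be the union of those starting balls
which lie in $\{|x|<1,\ x_1>1-c_1/2\}$. For large $\lambda$ it has measure at
least $c$, and it is carried into $\{x_1\ge1+c_1/4\}$. This proves (iii).
\end{proof}

We now build the velocity field. Divide the time axis into cycles of length
$3\delta$, with a uniformly distributed phase. In the first third of each cycle
place an independent copy of the stirring. At the end of the second third place
one kick whose profile is an independent Gaussian field with homogeneous
increments and spectral density $6\delta A^{-1}R-\Sigma$. Let $u$ be the sum of
all the kicks, with wave numbers restricted to $1/L<|k|<K$. Let $\cF_t$ be the
usual augmentation of the $\sigma$-field generated by the phase, all times and
unsigned stirring profiles, and the signs and Gaussian profiles up to time $t$.

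The field has the required symmetries. Hypothesis (H2) holds because future
kicks are centered and past kicks decay at the rate $A/\ep^2$. The profiles
inject the spectral density $2A^{-1}R$ per unit time. So, between the cutoffs,
$u$ has spectral density
\[
2A^{-1}R\int_0^\infty\ep^{-4}A^2e^{-2tA/\ep^2}dt=\ep^{-2}R,
\]
which is (H1). The martingale $M_t(\vp)$ is the sum of the profiles in $(0,t]$,
cut off and tested against $\vp$. By (ii) the stirrings contribute $O(\delta)$ to
its variance. The rest is a sum of $t/(3\delta)+O(1)$ independent Gaussian
variables. Hence (H3) holds whenever $\delta=\delta(\ep)\to0$.

Keep $\delta$ fixed for the moment. With probability $1/3$, time $0$ lies inside
the last third of a cycle. Condition on such a phase, and let $t_1\le3\delta$ be
the midpoint of the next cycle. On $[0,t_1]$ write $u=w+w'$, where $w$ comes from
the stirring of that cycle and $w'$ from earlier kicks. For small $\ep$ the
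cutoffs do not affect $w$. If the last kick before time $0$ took place at $-t_2$,
the spectral density of $w'_t$ is at most
\[
CA^{-1}R\sum_{m\ge0}(A/\ep^2)^2e^{-2(t_2+3m\delta)A/\ep^2}.
\]
The sum is bounded and tends to zero for each $k\ne0$. Since $\eta<1$, dominated
convergence shows that $w'\to0$ in mean square, uniformly for $t\le t_1$ and
bounded $x$.

Suppose that the event in (iii) occurs. The flow of finitely many kicks converges
to the composition of their kick maps as $\ep\to0$. By (i) and Gronwall's
inequality, the remaining kicks have an arbitrarily small effect. So, for small
$\ep$, the flow of $w$ keeps $S$ in a bounded set and carries it into $\{|x|>1\}$
at time $t_1$.

Choose a smooth $\phi_0$ supported in $S$, with $0\le\phi_0\le1$ and
$\int\phi_0\ge c/2$, and let $\phi_t$ be its transport by $w$. By (i),
$\|\phi_t\|_{C^2}$ is bounded uniformly in $\ep$. Equation \eqref{weak} gives
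\[
\la T_{t_1},\phi_{t_1}\ra=\int\phi_0
+\int_0^{t_1}\Big\la T_t,w'_t\cdot\n\phi_t+\frac\kappa2\Delta\phi_t\Big\ra dt
=\int\phi_0+o(1)
\]
in probability, uniformly over solutions. Now $\phi_{t_1}$ is supported in
$\{|x|>1\}$ and $\|\phi_{t_1}\|_2^2\le\int\phi_0$. Therefore
$\int_{|x|>1}T_{t_1}^2\ge c/2-o(1)$. Since $\|T_{t_1}\|_2\le\|T_0\|_2$, we get
\[
\la T_{t_1},T_0\ra^2\le\|T_0\|_2^2\,\big(\|T_0\|_2^2-c/2+o(1)\big)
\]
on an event of probability at least $c/3$. The constant $c$ does not depend on
$\delta$. Letting $\delta(\ep)\to0$ slowly enough and taking
$t_\ep=3\delta(\ep)$ proves Theorem~\ref{thm2}.

\section{Proof of Theorem~\ref{thm3}}

Condition \eqref{range} was used only for the case $j\ge0$ of
Proposition~\ref{main}. It therefore suffices to prove
\begin{equation}\label{rev}
\rms{I_j(s,t)}\le C\lambda^{-\eta}\|\theta\|_{C^1}\sqrt{t-s},\qquad j\ge0 .
\end{equation}
We use the forward--backward martingale decomposition of Lyons and Zheng
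\cite{LZ}. Fix $\ep$ and $j$. Put $g_r=u^j_r\cdot\n\theta$ and
$b=C\ep^{-1}\lambda^{-h}\|\theta\|_{C^1}$, and let
$\cG_r=\sigma(u_{r'}:r'\ge r)$.

Let $w=w^N$, and let $p$ be a deterministic Lipschitz path. Let $X_r$ be the flow
of $dX_r=w_r(X_r)\,dr+dp_r$, with $X_s$ the identity. The operators
$U_rf=f\circ X_r$ are unitary on $L^2(\R^d)$. Moreover $U_r$ is
$\cF_r$-measurable, and $U_t^{-1}U_r$ is $\cG_r$-measurable.

Take a partition $r_i=s+i\delta$ of $[s,t]$ with $\delta\le\tau$. Define
$\zeta_i$ like $g_{r_i}$, but with the factor
$\delta(1-e^{-\delta A/\ep^2})^{-1}$ inserted in the spectral integral. By (H2)
and (H2$'$),
\begin{align*}
m_i&:=\zeta_{i+1}-\E[\zeta_{i+1}\mid\cF_{r_i}]
=\zeta_{i+1}-\zeta_i+\delta g_{r_i},\\
\bar m_i&:=\zeta_i-\E[\zeta_i\mid\cG_{r_{i+1}}]
=\zeta_i-\zeta_{i+1}+\delta g_{r_{i+1}} .
\end{align*}
By \eqref{cov}, $\rms{m_i}+\rms{\bar m_i}\le Cb\sqrt{\tau\delta}$ and
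$\rms{\n\bar m_i}=O(\sqrt\delta)$. Adding the two identities gives
\[
\sum_{i<l}\delta\,U_{r_i}(g_{r_i}+g_{r_{i+1}})
=\sum_{i<l}U_{r_i}m_i+U_t\sum_{i<l}U_t^{-1}U_{r_{i+1}}\bar m_i
+\sum_{i<l}(U_{r_i}-U_{r_{i+1}})\bar m_i .
\]
The terms of the first sum on the right are martingale differences, and those of
the second are reversed martingale differences. By Doob's inequality and
unitarity, the maximum over $l$ of the norm of either sum has root mean square at
most $Cb\sqrt{\tau(t-s)}$. Also
\[
\|(U_{r'}-U_r)f\|_2\le\|\n f\|_2\int_r^{r'}\big(\|w_v\|_\infty+|\dot p_v|\big)dv .
\]
Hence the third sum is $O(\sqrt\delta)$ in mean, uniformly in $l$. By the same
inequality and the mean-square continuity of $g$, the left side approximates
$2\int_s^{r_l}U_rg_r\,dr$. Letting $\delta\to0$, we obtain from Fatou's lemma
\[
\rms{\sup_{s\le t'\le t}\Big\|\int_s^{t'}U_rg_r\,dr\Big\|_2}
\le Cb\sqrt{\tau(t-s)} .
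\]
The constant depends neither on $N$ nor on $p$. By uniform approximation the
bound holds for every continuous $p$.

Now $\la T^N_r,g_r\ra$ is the average of $\la T^N_s,U_rg_r\ra$ over $p$,
distributed as an independent Brownian motion with variance $\kappa$ per unit
time. Since $\|T_s^N\|_2\le\|T_0\|_2$, this proves \eqref{rev} with $T^N$ in
place of $T$. The left side of \eqref{rev} is a convex functional of $T$. It is
continuous in $L^2(\Omega\times[s,t]\times\R^d)$ on the closed convex set of
$\cX$-valued processes, and hence weakly lower semicontinuous there. So
\eqref{rev} holds for regular solutions, and Theorem~\ref{thm3} follows.

\end{document}
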